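# ESTIMATING THE PROPORTION OF FALSE NULL HYPOTHESES UNDER LIMITED INDEPENDENCE

Claude

*Autonomous unpublished manuscript*

Meinshausen and Rice constructed a lower confidence bound for the proportion of false null hypotheses among $n$ independent tests and found the region in which it is consistent. We show that the same region can be reached when only the null $p$-values are assumed independent, and only in pairs. We then determine what this costs. Suppose that the other $p$-values lie below an unknown small number $t$. A weighted Cramér–von Mises bound falls short of the true proportion by at most about $\{t\log n/(n\alpha)\}^{1/2}$, and as the level $\alpha$ tends to zero no valid bound improves on the constant. For $k$-wise independence we find the optimal order for every $k$, and the optimal constant whenever $k\to\infty$. The accuracy available under full independence is attainable if and only if $k\ge(1-o(1))\log\log n$.

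**1. Introduction.** The occultation survey that motivated Meinshausen and Rice [9] was designed to produce about $10^{11}$ $p$-values a year, in order to count the few that come from real events. With so many tests one can check whether pairs of null $p$-values look independent, but hardly whether all of them are mutually independent. The two properties can also differ for structural reasons. If all sample correlations among independent Gaussian variables are tested, the $p$-values are pairwise but not mutually independent. We ask how much independence is needed for counting, and what is lost when there is less.

Let $P_1,\dots,P_n$ be $p$-values with empirical distribution function $F_n$. Of these, $n_0=(1-\lambda)n$ belong to true null hypotheses and are uniform on $[0,1]$. The others may have arbitrary distributions, and may depend in any way on each other and on the null $p$-values. Their empirical distribution function is $\hat G$, and $G=E\hat G$. An estimate $\hat\lambda$ is called *valid* under an assumption if

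$$P(\hat\lambda\le\lambda)\ge1-\alpha \tag{1}$$

for every law satisfying that assumption.

We consider two assumptions. The first is *$k$-wise independence*: any $k$ or fewer null $p$-values are independent. The second concerns the number $N_0(t)$ of null $p$-values in $[0,t]$. For a known $D\ge1$, it requires

$$\operatorname{Var}N_0(t)\le Dnt(1-t),\qquad 0<t<1. \tag{2}$$

Pairwise independence gives (2) with $D=1$. For Gaussian statistics with correlation matrix $\Sigma$, Gebelein's inequality gives it with $D=n^{-1}\sum_{i,j}|\Sigma_{ij}|$.

Write $S(t)=(F_n(t)-t)/(1-t)$ for the pointwise estimate used by Storey [14]. For mutually independent $p$-values, and building on Genovese and Wasserman [5], Meinshausen and Rice recommend

$$\sup_t\Big\{S(t)-x\sqrt{\frac{t}{n(1-t)}}\Big\},\qquad x\sim\sqrt{2\log\log n}. \tag{3}$$

Their main result (Theorem 3 of [9]) takes $\alpha\to0$, $\lambda\sim n^{-\gamma}$ with $\frac12\le\gamma<1$, and a common alternative distribution that satisfies, for some $r\in(0,1)$,

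$$\log G^{-1}(q)\sim-r\log n\qquad\text{for every }q\in(0,1). \tag{4}$$

It shows that the best estimates in their family are consistent for $r>2\gamma-1$ and fail for $r<2\gamma-1$. We obtain this region under pairwise independence, and the penalty in (3), constant included, under $(\log\log n)$-wise independence. We also prove matching lower bounds over all valid estimates.

The closest earlier work is that of Jeng [6], who extended the method of [9] to dependent statistics. For Gaussian statistics and a grid of integer thresholds, she obtained a bounding sequence of order $(D\log n/n)^{1/2}$, with $D$ as above, and sufficient conditions for consistency. Theorems 1 and 2 below dispense with the Gaussian model, find the exact constant, and show that under (2) no procedure does better. Meinshausen and Bühlmann [8] allow general dependence when the data can be permuted. Under independence, Li and Siegmund [7] use Berk–Jones statistics, and Patra and Sen [10] invert a Cramér–von Mises statistic. Cai, Jin and Low [3] reach a larger region by requiring validity only over Gaussian location mixtures. Our treatment of $k$-wise independence uses linear programming duality and the classical moment problem, following Benjamini, Gurel-Gurevich and Peled [1] and Peled, Yadin and Yehudayoff [11].

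**2. Theory and methodology.** All our estimates start from the decomposition

$$S(t)=\lambda-\lambda\frac{1-\hat G(t)}{1-t}+e(t),\qquad e(t)=\frac{N_0(t)-n_0t}{n(1-t)}. \tag{5}$$

Condition (2) controls integrals of $e^2$ directly. Moreover, a $p$-value below $t$ is also below every $u>t$, so the evidence from false null hypotheses persists as the threshold grows. This suggests replacing the supremum in (3) by an integral.

DEFINITION 1. A bounding function is a continuous, positive, nondecreasing function $\delta$ on $[0,1]$. Its bounding sequence $\beta$ and its accuracy $b$ are given by

$$\beta^2=\frac{D}{n\alpha}\int_0^1\frac{dt}{\delta(t)^2},\qquad b(t)=\frac{\beta\delta(t)}{1-t}.$$

Let $w$ be the finite measure on $[0,1)$ with $w([t,1))=b(t)^{-2}$.

DEFINITION 2. For $v>0$ put

$$\Psi(\ell)=\int(S(u)-\ell)_+^2\,w(du),\qquad \hat\lambda(v)=\min\{\ell\ge0:\Psi(\ell)\le v\}.$$

The estimate is $\hat\lambda=\hat\lambda(1)$. Its randomized version is $\hat\lambda(W)\ge\hat\lambda$, where $W$ is uniform on $(0,1)$ and independent of the data.

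The minimum exists because $\Psi$ is continuous and nonincreasing with $\Psi(1)=0$. The randomization is that of the randomized Markov inequality of Ramdas and Manole [12].

THEOREM 1. *Under (2), both $\hat\lambda$ and $\hat\lambda(W)$ are valid. Moreover, for every $n$ and every $t\in(0,1)$,*

$$E(\lambda-\hat\lambda)_+\le2\lambda\frac{1-G(t)}{1-t}+(1+\sqrt\alpha)\,b(t). \tag{6}$$

PROOF. By (2) and Fubini's theorem,

$$E\int e^2\,dw\le\frac Dn\int\frac{u}{1-u}\,w(du)=\frac Dn\int_0^1\frac{dt}{(1-t)^2b(t)^2}=\alpha. \tag{7}$$

By (5), $\Psi(\lambda)\le\int e^2dw$. Hence $P(\hat\lambda(W)>\lambda)=P(\Psi(\lambda)>W)\le\alpha$, which proves validity.

Let $w_t$ be the restriction of $b(t)^2w$ to $[t,1)$, a probability measure. The Cauchy–Schwarz inequality gives $\int(S-\hat\lambda(v))\,dw_t\le\sqrt v\,b(t)$. Since $\delta$ is nondecreasing, $w_t([u,1))\le(1-u)^2/(1-t)^2$ for $u\ge t$, and so

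$$\int\frac{w_t(du)}{1-u}=\frac1{1-t}+\int_t^1\frac{w_t([u,1))}{(1-u)^2}\,du\le\frac2{1-t}.$$

Integrating (5) against $w_t$, with $\bar e_t=\int e\,dw_t$, we obtain

$$\hat\lambda(v)\ge\lambda-2\lambda\frac{1-\hat G(t)}{1-t}-\sqrt v\,b(t)+\bar e_t,\qquad E\bar e_t^{\,2}\le\alpha\,b(t)^2. \tag{8}$$

The second inequality follows from Jensen's inequality and (7). Taking $v=1$ gives (6). □

2.1. *Bounding functions.* The constant function $\delta=1$ has $\beta^2=D/(n\alpha)$. The analogue of the choice in (3) is $\delta(t)=(t+D/n)^{1/2}$, which we call the *standard* bounding function. Its accuracy is

$$b(t)=\frac1{1-t}\Big\{\frac{D\,(t+D/n)\log(1+n/D)}{n\alpha}\Big\}^{1/2}. \tag{9}$$

2.2. *Higher orders of independence.* Let $n\ge3$ and $2\le k\le n$. Throughout we write

$$L=\log n,\qquad H=\log(L/\alpha),\qquad m=\lfloor k/2\rfloor.$$

Let $\mathrm{He}_i$ be the monic Hermite polynomials, orthogonal under the standard normal law. Let $X_t$ be a $\mathrm{Bin}(n,t)$ variable, standardized to mean 0 and variance 1.

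DEFINITION 3. Put $d=\max\{1,\min(m,\lfloor H/2\rfloor)\}$. Let $\mathcal T$ be the set of $t$ with $\log\{t/(1-t)\}=j/d$ for an integer $|j|\le dL$. For $t\in\mathcal T$, let $z(t)$ be the smallest $z\ge2\sqrt d$ with

$$\mathrm{He}_d(z)^2\ge\alpha^{-1}|\mathcal T|\,E\,\mathrm{He}_d(X_t)^2.$$

The estimate of order $k$ is

$$\hat\lambda_k=\max_{t\in\mathcal T}\Big(S(t)-z(t)\sqrt{\frac t{n(1-t)}}\Big)_+.$$

PROPOSITION 1. *The estimate $\hat\lambda_k$ is valid under $k$-wise independence.*

PROOF. The zeros of $\mathrm{He}_d$ are real, and they lie below $2\sqrt d$ by Lemma 1 in Section 5. Let $\psi$ equal $\mathrm{He}_d^2$ to the right of the largest zero and vanish to the left of it. Then $\psi$ is convex and nondecreasing.

Put $X_t'=(N_0(t)-n_0t)/\sqrt{nt(1-t)}$. Adding an independent centered $\mathrm{Bin}(n-n_0,t)$ variable to the numerator produces a variable with the same first $2d$ moments as $X_t$. Jensen's inequality therefore gives $E\psi(X_t')\le E\,\mathrm{He}_d(X_t)^2$, and so $P(X_t'>z(t))\le\alpha/|\mathcal T|$. By (5), $\hat\lambda_k>\lambda$ requires $X_t'>z(t)$ for some $t\in\mathcal T$. □

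**3. Power.** From now on $n\to\infty$, and $\alpha$, $D$, $k$, $\delta$ and the law of the data may depend on $n$. We first recover the region of consistency.

COROLLARY 1. *Assume (2) with $D=n^{\theta+o(1)}$. Let $\lambda=n^{-\gamma+o(1)}$, and let $\alpha\to0$ with $\alpha=n^{-o(1)}$. With the standard bounding function, $\hat\lambda/\lambda\to1$ in probability in each of the following cases:*

(a) *$G$ is fixed, $\inf_{t<1}(1-G(t))/(1-t)=0$, and $2\gamma<1-\theta$;*

(b) *$G$ satisfies (4), and $\min(r,1-\theta)>2\gamma-1+\theta$.*

PROOF. Combine (1), (6) and (9). In case (a), fix $t$ with $(1-G(t))/(1-t)$ as small as desired. In case (b), take $t=n^{-r+\varepsilon}$ for a small $\varepsilon>0$, so that $G(t)\to1$. In both cases $b(t)/\lambda\to0$. □

For $\theta=0$ and $\gamma<1$ these are the regions $\gamma<\frac12$ and $r>2\gamma-1$ of [9]. The cost of weakening independence thus shows up only on a finer scale, which we now examine.

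An *independent model* is a law under which all $n$ $p$-values are independent and those of false null hypotheses share the distribution $G$. Our lower bounds are all proved at independent models. The cost of guarding against dependence is therefore incurred even when no dependence is present. Competing estimates $\tilde\lambda$ may be randomized.

3.1. *Case I: pairwise independence and bounded variance.* As in [9], the level tends to zero. We assume

$$\alpha\to0,\qquad\beta\delta(1)\to0,\qquad\frac nD\int_0^1\frac{\delta(0)^2}{\delta(t)^2}\,dt\to\infty. \tag{10}$$

For the constant and the standard bounding functions, this says only that $\alpha\to0$ and $\beta\to0$.

THEOREM 2. *Let $\delta$ be any bounding function, assume (10), and fix $c>0$.*

(a) *Uniformly over $t\in(0,1)$ and over laws satisfying (2) and $G(t)=1$,*

$$P\{\hat\lambda(W)>\lambda-c\,b(t)\}\ge\min(c^2,1)-o(1).$$

*For $c>1$ the same holds for the nonrandomized estimate $\hat\lambda$.*

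(b) *Let $\tilde\lambda$ be any estimate that is valid under (2). Then there are $t=t_n$ and an independent model with $G(t)=1$ and $\lambda\ge c\,b(t)$ under which*

$$P(\tilde\lambda>0)\le c^2+o(1).$$

*If $D=1$, it is enough that $\tilde\lambda$ be valid under pairwise independence.*

Together, the two parts give the whole minimax distribution of the shortfall:

$$\sup_{\tilde\lambda\text{ valid}}\ \inf_{t}\ \inf_{P:\,G(t)=1}P\{\lambda-\tilde\lambda<c\,b(t)\}\longrightarrow\min(c^2,1).$$

REMARK 1. Subject to (10), the last equality in (7) describes the attainable accuracies exactly. The level $\alpha$ is a budget, spent over thresholds with density $D/\{n(1-t)^2b(t)^2\}$. Every bounding function spends it without waste. Under pairwise independence the standard choice gives $b(t)\sim\{t\log n/(n\alpha)\}^{1/2}$ for $1/n\ll t\ll1$.

3.2. *Case II: $k$-wise independence.* For $y\ge0$ define

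$$\Lambda_m(y)=\int_0^y\Big\{z-\sqrt{(z^2-4m)_+}\Big\}\,dz,$$

and let $x_m$ be the solution of $\Lambda_m(x_m)=H$. The function $\Lambda_m$ is nondecreasing in $m$. It equals $y^2/2$ up to $y=2\sqrt m$ and is strictly smaller afterwards. Differentiation verifies that

$$\Lambda_m(s+m/s)=m+s^2+m\log(m/s^2),\qquad0<s\le\sqrt m. \tag{11}$$

THEOREM 3. *Fix $0<r_1<r_2<1$. There is a constant $C=C(r_1,r_2)$ such that the following holds whenever $2\le k\le n$ and $e^{-\sqrt{\log n}}\le\alpha\le\frac14$.*

(a) *Uniformly over $n^{-r_2}\le t\le1-n^{-r_2}$ and over laws with $k$-wise independent null $p$-values,*

$$\hat\lambda_k\ge\lambda-3\lambda\frac{1-\hat G(t)}{1-t}-\big(k^{C/k}+o_P(1)\big)\,x_m\sqrt{\frac t{n(1-t)}}.$$

(b) *Let $\tilde\lambda$ be any estimate that is valid under $k$-wise independence. Then there are $t\in[n^{-r_2},n^{-r_1}]$ and an independent model with $G(t)=1$ under which*

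$$\lambda\ge\big(k^{-C/k}-o(1)\big)\,x_m\sqrt{t/n}\qquad\text{and}\qquad P(\tilde\lambda>0)\le\tfrac12+o(1).$$

The factor $k^{C/k}$ is bounded and tends to 1 as $k\to\infty$.

Call a sequence $x$ an *attainable penalty* if some estimate that is valid under $k$-wise independence satisfies

$$P\{\tilde\lambda>\lambda-(1+\varepsilon)x\sqrt{t/n}\}\to1\qquad\text{for every }\varepsilon>0,$$

uniformly over $t\in[n^{-r_2},n^{-r_1}]$ and over laws with $k$-wise independent null $p$-values and $G(t)=1$.

COROLLARY 2. *Let $\alpha\le\frac14$ and $\log(1/\alpha)=o(\log\log n)$.*

(a) *For fixed $k$, the smallest attainable penalty has order $(\alpha^{-1}\log n)^{1/(2\lfloor k/2\rfloor)}$.*

(b) *If $k\sim\kappa\log\log n$ with $0<\kappa<1$, the smallest attainable penalty is asymptotic to*

$$\frac{\sqrt\kappa\,(1+u)}{2\sqrt u}\,\sqrt{2\log\log n},\qquad\text{where }u>1\text{ solves }1+\log u+\frac1u=\frac2\kappa.$$

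(c) *The penalty $\sqrt{2\log\log n}$ of (3) is attainable if and only if $\liminf k/\log\log n\ge1$.*

REMARK 2. The optimal constant is thus known for $k=2$ (as $\alpha\to0$) and for every sequence $k\to\infty$. For fixed $k\ge3$ we have determined the order, but not the constant.

3.3. *Connection to arbitrary dependence.* Pairwise independence cannot simply be dropped. For $\varepsilon\le t$, consider i.i.d. samples from the two densities $1\pm\varepsilon(t^{-1}\mathbf 1_{[0,t]}-1)$. The equal mixture of these two laws has uniform marginals. An estimate that is valid under arbitrary dependence is therefore positive with probability at most $2\alpha$ under the law with the plus sign. That law describes independent tests with an expected proportion $\varepsilon$ of false null hypotheses and $G$ uniform on $[0,t]$. With $\varepsilon=n^{-\gamma}$ and $t=n^{-r}$, the part $2\gamma-1<r\le\gamma$ of the region is lost.

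3.4. *Connection to higher criticism.* The estimate (3) is positive exactly when the higher criticism statistic of Donoho and Jin [4] exceeds $x$. Our lower bounds use validity only at $\lambda=0$, so they apply to every test of the global null hypothesis. In particular, no test that is valid under $(\kappa\log\log n)$-wise independence, with $\kappa<1$, matches the detection threshold $(2t\log\log n/n)^{1/2}$ simultaneously in $t$.

**4. A numerical example.** The following values come from the formulas above, without simulation. Take $n=10^{11}$, $\alpha=0.05$ and $t\approx10^{-6}$, so that about $10^5$ null $p$-values fall below $t$. The entries for $\hat\lambda_k$ refer to grid points. The last row uses the asymptotic calibration (13) of [9].

| Independence | Estimate | Penalty $x$ | In counts, $x\sqrt{nt}$ |
|---|---|---|---|
| pairwise | $\hat\lambda$ | 22.5 | 7100 |
| 4-wise | $\hat\lambda_4$ | 8.0 | 2500 |
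| 6-wise | $\hat\lambda_6$ | 5.3 | 1700 |
| mutual | (3) | 3.4 | 1100 |

At this sample size, most of the gap between pairwise and mutual independence is closed by $k=6$.

**5. Proofs.**

PROOF OF THEOREM 2. If $G(t)=1$, then $\hat G(t)=1$ almost surely. By (8) and Chebyshev's inequality, the probability in (a) is at least $P(\sqrt W<c-\alpha^{1/4})-\sqrt\alpha$. The same argument applies with 1 in place of $W$. This proves (a).

For (b) we build a null law that contains many independent models as mixture components. Fix $\eta\in(0,\frac14)$.

*Step 1: an orthogonal system.* The function $b$ is continuous and strictly increasing. Choose $0=t_0<\dots<t_J=1-\eta$ with $b(t_j)=(1+\eta)^jb(0)$ for $j<J$ and $b(t_J)\le(1+\eta)^Jb(0)$. Let $C_j=(t_{j-1},t_j]$ have length $\ell_j$, and put

$$p_j=\frac{\ell_j}{1-t_{j-1}},\qquad h_j=\frac{\mathbf 1_{C_j}}{p_j}-\mathbf 1_{(t_{j-1},1]},\qquad\Delta_j=\int_{C_j}\frac{dt}{(1-t)^2}=\frac{\ell_j}{(1-t_{j-1})(1-t_j)}.$$

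Then $1+h_j$ is a density on $[0,t_j]$, $h_j\le1/\ell_j$, and $\int h_j^2=1/\Delta_j$. For $i<j$, the function $h_i$ is constant on $(t_{j-1},1]$. Hence $1,h_1,\dots,h_J$ form an orthogonal basis of the functions that are constant on each of the cells $C_1,\dots,C_J,(t_J,1]$.

The laws constructed below are exchangeable, with densities that are constant on products of cells. Put $Y_j=\sum_ih_j(P_i)$. Such a law has uniform marginals if and only if $EY_j=0$ for all $j$. If the $Y_j$ are also uncorrelated, expansion in the basis shows that $(P_1,P_2)$ has density

$$1+\frac1{n-1}\sum_j\rho_j\Delta_j\,h_j\otimes h_j,\qquad\text{where }EY_j^2=(1+\rho_j)\frac n{\Delta_j}. \tag{12}$$

Whenever the pair density has this form, every $f$ with $\int f=0$ satisfies

$$\operatorname{Var}\sum_if(P_i)=n\int f^2+n\sum_j\rho_j\Delta_j\Big(\int fh_j\Big)^2.$$

By Bessel's inequality, (2) holds if $\rho_j\le D-1$ for all $j$. If all $\rho_j$ vanish, the $p$-values are pairwise independent.

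*Step 2: a law with reduced variance.* Call $j$ *large* if $n\ell_j\ge\eta^{-2}$. We claim that there is a law $P_*$ of the form (12) with any prescribed $\rho_j\in[-(1-\eta),0]$ for large $j$, and with $\rho_j=0$ for the other $j$.

Generate the cell counts $N_1,\dots,N_J$ in order, writing $M_j=n-N_1-\dots-N_{j-1}$. With probability $\zeta_j$, draw $N_j$ from $\mathrm{Bin}(M_j,p_j)$. Otherwise round $p_jM_j$ at random to a neighboring integer, preserving the mean. The remaining points go to $(t_J,1]$. Assign indices to cells at random, and place the points independently and uniformly within their cells.

The variables $Y_j=N_j/p_j-M_j$ are martingale differences, so (12) applies. Moreover,

$$EY_j^2=\zeta_j\,n/\Delta_j+(1-\zeta_j)u_j,$$

where $u_j\le1/(4p_j^2)$ depends only on $\zeta_1,\dots,\zeta_{j-1}$. For large $j$ we have $u_j\Delta_j/n\le1/(4\eta n\ell_j)\le\eta$. Choosing $\zeta_1,\zeta_2,\dots$ successively proves the claim.

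*Step 3: the alternatives and their weights.* Put $s_j=\lceil cnb(t_j)\rceil$ and $\lambda_j=s_j/n$. The last condition in (10) says that $\sqrt\alpha\,nb(0)/D\to\infty$. Since $s_j\ge c(1+\eta)^{j-1}nb(0)$, it follows that

$$\sum_jD/s_j\to0,\qquad\sum_jD/s_j^2=o(\alpha). \tag{13}$$

For large $n$, (10) also gives $\lambda_j\le1$ and $cb(t)\le\lambda_j\le(1+\eta)^2cb(t)$ for $t\in C_j$.

Under $Q_j$, let a uniformly chosen set of $s_j$ indices have density $1+h_j$ and let the rest be uniform, all independently given the set. Under $Q_j^-$, let the $p$-values be i.i.d. with density $1-\varepsilon_jh_j$, where $\varepsilon_j=\min(\eta\lambda_j,\ell_j)$. Define the weights

$$\pi_j=(1-3\eta)\frac{D\Delta_j}{n\lambda_j^2}\,\mathbf 1\{j\text{ large}\},\qquad\pi_j^-=\frac{\pi_j\lambda_j}{\varepsilon_j}.$$

Because $\delta$ is nondecreasing, $[0,1-\eta]$ carries at least a fraction $1-\eta$ of the last integral in (7). Therefore

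$$\frac{1-\eta}{(1+\eta)^4}\,\frac\alpha{c^2}\le\sum_j\frac{D\Delta_j}{n\lambda_j^2}\le\frac\alpha{c^2}.$$

Since $\Delta_j\le\ell_j/\eta^2$, a term with $j$ not large is at most $\eta^{-4}D/s_j^2$. By (13),

$$\sum_j\pi_j\ge\{1-O(\eta)-o(1)\}\,\alpha/c^2. \tag{14}$$

Also $\pi_j^-\le\pi_j/\eta+D/(\eta^2s_j)$, so that $\omega=1-\sum_j(\pi_j+\pi_j^-)$ tends to 1.

*Step 4: the null law.* Set

$$P_0=\sum_j(\pi_jQ_j+\pi_j^-Q_j^-)+\omega P_*.$$

The pair density of $Q_j$ is $1+\lambda_j(h_j\otimes1+1\otimes h_j)+\lambda_j'\,h_j\otimes h_j$, where $\lambda_j'=s_j(s_j-1)/\{n(n-1)\}\le\lambda_j^2$. In $P_0$, its linear terms cancel against those of $Q_j^-$. Thus $P_0$ has uniform marginals and a pair density of the form (12). The laws $Q_j$ and $Q_j^-$ contribute to $\rho_j$ the nonnegative amount

$$a_j=\frac{n-1}{\Delta_j}(\pi_j\lambda_j'+\pi_j^-\varepsilon_j^2)\le(1-3\eta)(1+\eta)D\le(1-2\eta)D,$$

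which vanishes unless $j$ is large. For large $n$, Step 2 allows us to give $P_*$ the coefficients $-a_j/(\omega D)$. Then $P_0$ has $\rho_j=a_j(1-1/D)\in[0,D-1]$. It therefore satisfies (2) with $\lambda=0$, and it is pairwise independent when $D=1$.

Validity gives $\alpha\ge P_0(\tilde\lambda>0)\ge\sum_j\pi_jQ_j(\tilde\lambda>0)$. By (14), some $j$ has $Q_j(\tilde\lambda>0)\le c^2\{1+O(\eta)\}+o(1)$ when $\eta$ is small. The law $Q_j$ is an average of independent models with $G(t_j)=1$ and $\lambda=\lambda_j\ge cb(t_j)$, so one of them obeys the same bound. Letting $\eta\to0$ slowly completes the proof. □

We turn to Theorem 3. For $y\ge2\sqrt m$ we have $y\Lambda_m'(y)=4my/(y+\sqrt{y^2-4m})\ge2m$. Hence

$$\Lambda_m(cy)\ge\Lambda_m(y)+2m\log c,\qquad y\ge2\sqrt m,\ c\ge1. \tag{15}$$

If $2m\ge H$, then $x_m=\sqrt{2H}$. Otherwise (15) gives $\sqrt{2H}\le x_m\le2\sqrt m\,e^{(H-2m)/(2m)}$. In particular, $x_m\to\infty$, $x_m\le x_1=n^{o(1)}$, and

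$$x_m\sim\sqrt{2H}\qquad\text{whenever }2m\ge(1-o(1))H. \tag{16}$$

We need three lemmas. The first is a nonasymptotic form of the Plancherel–Rotach estimate [15].

LEMMA 1. *Let $m\ge1$ and $y\ge2\sqrt m$. Then $\mathrm{He}_m(y)>0$ and, for $0\le i\le m$ and $|z|\le y$,*

$$\frac{\mathrm{He}_m(y)^2}{m!}\ge\frac{e^{\Lambda_m(y)}}{e\sqrt m},\qquad\frac{\mathrm{He}_i(z)^2}{i!}\le e\sqrt m\,e^{\Lambda_m(y)}.$$

PROOF. For $0\le u\le m$, the number $a_u=(y+\sqrt{y^2-4u})/2$ decreases in $u$ and satisfies $a_u=y-u/a_u$. The recurrence $\mathrm{He}_{i+1}(y)=y\mathrm{He}_i(y)-i\mathrm{He}_{i-1}(y)$ gives, by induction, $\mathrm{He}_{i+1}(y)/\mathrm{He}_i(y)\ge a_i$ for $i<m$. With $s=y-a_m=m/a_m$, it follows from (11) that

$$2\log\mathrm{He}_m(y)\ge2\int_0^m\log a_u\,du=2m\log a_m+s^2=\Lambda_m(y)+m\log(m/e).$$

The first inequality follows because $m!\le e\sqrt m(m/e)^m$.

The second inequality is trivial for $i=0$. For $i\ge1$ take $s=y-a_i\le y/2$, so that $ys=s^2+i$. On the circle $|\xi|=s$, the generating function $e^{z\xi-\xi^2/2}$ has modulus at most $e^{ys-s^2/2}$. Cauchy's estimate and (11) give

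$$\mathrm{He}_i(z)^2/i!\le i!\,s^{-2i}e^{2i+s^2}\le e\sqrt i\,e^{\Lambda_i(y)},$$

and $\Lambda_i\le\Lambda_m$. □

The second lemma transfers the classical bound on the largest atom in a moment problem to the support of a binomial law.

LEMMA 2. *Fix $\tau>0$. Let $X$ be the standardized version of a binomial variable with variance $v\ge n^\tau$. Let $2\le k\le3\sqrt L$ and $m=\lfloor k/2\rfloor$. For all $n\ge n(\tau)$:*

(a) $E\,\mathrm{He}_m(X)^2\le2\,m!$.

(b) *Let $2\sqrt m\le y\le v^{1/4}$ and $0<q\le e^{-\Lambda_m(y)}/(12m^{3/2})$. For every law $\sigma$ on the support points of $X$ in $[-y,y]$, there is a law $\nu$ on the support of $X$ such that $q\sigma+(1-q)\nu$ has the same first $k$ moments as $X$.*

PROOF. Note that $k^{O(k)}=n^{o(1)}$. The central moments of a Bernoulli$(p)$ variable are at most $p(1-p)$ in absolute value. The moment–cumulant formula therefore bounds its cumulant of order $i\ge2$ by $i^{2i}p(1-p)$. So the cumulant of $X$ of order $i\ge3$ is at most $i^{2i}v^{-1/2}$ in absolute value. For a standard normal $Z$, this yields

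$$|EX^i-EZ^i|\le i^{3i}v^{-1/2}. \tag{17}$$

The coefficients of $\mathrm{He}_m^2$ are bounded by $k^{O(k)}$, so (a) follows.

For (b), by Farkas's lemma it suffices to show that $qf(z)\le Ef(X)$ for $|z|\le y$, whenever $f$ is a polynomial of degree at most $k$ that is nonnegative on the support of $X$. Let $\|f\|$ be the sum of the absolute values of the coefficients, and normalize so that $\|f\|=1$. Put $Y=v^{1/4}$. The support of $X$ has spacing $Y^{-2}$ and reaches at least to $\pm Y^2$.

Nonnegativity at the two extreme support points shows that the coefficient of $z^{2m+1}$ is at most $Y^{-2}$ in absolute value. Let $f_0$ be $f$ without that term. For $|z|\le Y$ we have $|f(z)-f_0(z)|\le z^{2m}/Y$. Comparison with the nearest support point then gives

$$f_0(z)\ge-(k+1)2^kY^{-1}\max(1,z^{2m}),\qquad|z|\le Y.$$

For $|z|\ge Y$, the ratio $f_0(z)/z^{2m}$ is within $1/Y$ of the coefficient of $z^{2m}$, hence within $2/Y$ of its value at $Y$. Consequently

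$$g(z)=f_0(z)+(k+3)2^kY^{-1}(1+z^{2m})$$

is nonnegative on $\mathbb R$, and $g\ge f$ on $[-Y,Y]$. By (17), $|Eg(Z)-Ef(X)|\le k^{O(k)}/Y$.

Being nonnegative, $g$ is a sum of squares of polynomials of degree at most $m$. Expanding each in Hermite polynomials and applying the Cauchy–Schwarz inequality gives

$$g(z)\le K(z)\,Eg(Z),\qquad K(z)=\sum_{i=0}^m\mathrm{He}_i(z)^2/i!.$$

Lagrange interpolation at $0,1,\dots,2m$ now shows that $\frac12\le\|g\|\le k^{O(k)}Eg(Z)$. Hence $Eg(Z)\le2Ef(X)$ for large $n$. For $|z|\le y$, Lemma 1 gives $2K(z)\le1/q$, and so $qf(z)\le qg(z)\le Ef(X)$. □

Results like the third lemma, with sharper ranges for unbiased bits, appear in Boppana, Håstad, Lee and Viola [2].

LEMMA 3. *There is an absolute even integer $A$ with the following property. If $k\ge2$, $a=Ak^2$ and $N\ge2a$, there are $(k+1)$-wise independent Bernoulli$(a/N)$ variables $B_1,\dots,B_N$ whose sum never exceeds $2a$.*

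PROOF. Let $\pi_i$ be the $\mathrm{Bin}(N,a/N)$ probabilities. For $i\ge a$ we have $\pi_{i+1}\le\pi_i\,a/(i+1)$. Thus $\pi_i\le(2/3)^{i/4}\pi_l$ whenever $i>2a$ and $a\le l\le3a/2$.

Let $g_l$ be the Lagrange basis polynomials for the nodes $l=a,\dots,a+k+1$. These nodes are at most $3a/2$ if $A\ge2$. Remove the masses at all $i>2a$, and add $\sum_{i>2a}\pi_ig_l(i)$ to the mass at each node $l$. This preserves the moments of orders $0,\dots,k+1$.

For $i>2a$ we have $|g_l(i)|\le i^{k+1}\le i^{\sqrt i}$. The new masses are therefore nonnegative once $A$ is so large that $\sum_{i>2A}(2/3)^{i/4}i^{\sqrt i}\le1$. Draw the number of ones from the new law and place them uniformly at random. □

PROOF OF THEOREM 3(a). For large $n$ we have $2d\le H\le3\sqrt L$, and thus $x_d\ge2\sqrt d$. Let $t'$ be the first grid point with $t'\ge t$. Its odds exceed those of $t$ by a factor of at most $e^{1/d}$. In particular, $1/(1-t')\le3/(1-t)$. Since $|\mathcal T|\le3dL$, Lemma 1, Lemma 2(a) and (15) give

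$$z(t')\le(6e\,d^{3/2})^{1/(2d)}\,x_d.$$

Now evaluate (5) at $t'$, using $Ee(t')^2\le t'/\{n(1-t')\}$ and $x_d\to\infty$. This gives the claim with $(6e^2d^{3/2})^{1/(2d)}$ and $x_d$ in place of $k^{C/k}$ and $x_m$. If $d=m$, the factor is at most $k^{C/k}$. If $d<m$, then $d=\lfloor H/2\rfloor$, the factor tends to 1, and $x_d\sim x_m$ by (16). □

PROOF OF THEOREM 3(b). Let $C_1$ be a large constant depending on $r_2-r_1$. We define $R$ and $y$ in two cases.

- *Small $k$.* If $2m\le H-C_1\log(2m)$, put $R=2m$ and let $y$ solve $\Lambda_m(y)=H-C_1\log(2m)$. Then $y\ge2\sqrt m$, and (15) gives $y\ge(2m)^{-C_1/(2m)}x_m$.
- *Large $k$.* Otherwise put $R=H$ and $y^2=2(H-\log H)$. Then $y\sim x_m$ by (16).

In both cases $y\to\infty$, $y=n^{o(1)}$, and for a suitable $C$,

$$y\sqrt{1-1/R}\ge(k^{-C/k}-o(1))\,x_m. \tag{18}$$

*Step 1: reduction to counts.* Put $J=\lfloor(r_2-r_1)L/\log R\rfloor$, $t_j=R^jn^{-r_2}$ and $T=t_J\le n^{-r_1}$. For $1\le j\le J$, let $C_j=(t_{j-1},t_j]$, of length $\ell_j=(1-1/R)t_j$, and put

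$$\varepsilon_j=(y-\sqrt y)\sqrt{\ell_j/n}.$$

Take independent variables $V_i$, uniform on $(0,T]$, and $V_i'$, uniform on $(T,1]$. Given bits $\xi_i$, set $P_i=V_i$ if $\xi_i=1$ and $P_i=V_i'$ otherwise. Group $j$ consists of the $M_j$ indices with $V_i\in C_j$, and $N_j$ is the number of ones in it.

Conditionally on all $V_i$ and $V_i'$, we shall specify a law for $(N_1,\dots,N_J)$ and place the ones uniformly at random within each group. Bits outside the groups are always independent Bernoulli$(T)$ variables. Write $\mu_j=\mathrm{Bin}(M_j,T)$. The law $\bigotimes_j\mu_j$ produces i.i.d. uniform $p$-values.

Given the counts, the expectation of a product of at most $k$ bits is a polynomial of total degree at most $k$ in the counts. So any law of the counts with the same moments of total degree at most $k$ as $\bigotimes_j\mu_j$ produces $k$-wise independent uniform $p$-values.

Let $\sigma_j=\mathrm{Bin}(M_j,T(1+\varepsilon_j/\ell_j))$ and $Q_j=\sigma_j\otimes\bigotimes_{i\ne j}\mu_i$. We use the same symbol for a conditional law of the counts and for the joint law it generates. With $\tau=(1-r_2)/3$, let $\mathcal E$ be the event that $|M_jT/(n\ell_j)-1|\le n^{-\tau}$ for all $j$. Since $n\ell_j\ge n^{3\tau}$, Chebyshev's inequality gives $P(\mathcal E^c)\le Jn^{-\tau}\to0$.

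Let $X_j$ be $N_j$ standardized under $\mu_j$. On $\mathcal E$, the variance of $\mu_j$ exceeds $n^\tau$, and under $\sigma_j$ the variable $X_j$ has mean $y-\sqrt y+o(1)$ and variance $1+o(1)$. Thus $\sigma_j(|X_j|>y)\to0$ uniformly. On $\mathcal E$, let $\sigma_j'$ be $\sigma_j$ conditioned on $|X_j|\le y$, and define $Q_j'$ accordingly. We shall prove that

$$\frac1J\sum_jQ_j'(\tilde\lambda>0,\ \mathcal E)\le\frac12+o(1). \tag{19}$$

*Step 2: small $k$.* Here $k\le H+1\le3\sqrt L$. Put $a=Ak^2$, $N=\lfloor J/(4\alpha)\rfloor\ge J$ and $q=a/N$. If $C_1$ is large enough, then for large $n$

$$q\le\frac{16Ak^2\log(2m)}{r_2-r_1}\,e^{-H}\le\frac{e^{-\Lambda_m(y)}}{12m^{3/2}}.$$

In particular $N\ge2a$. On $\mathcal E$, Lemma 2(b) provides laws $\nu_j$ such that $q\sigma_j'+(1-q)\nu_j$ has the same first $k$ moments as $\mu_j$. Take the first $J$ variables $B_j$ of Lemma 3. Given these, draw the $N_j$ independently, from $\sigma_j'$ if $B_j=1$ and from $\nu_j$ otherwise. Call the resulting law of the counts $\Pi$, and let $\Pi_j$ be their law given $B_j=1$.

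A monomial of total degree at most $k$ involves at most $k$ counts. Since the $B_j$ are $(k+1)$-wise independent, $\Pi$ agrees with $\bigotimes_j\mu_j$ on all such monomials, and $\Pi_j$ agrees with $Q_j'$. Since $\sum_jB_j\le2a$, we also have $q\sum_j\Pi_j\le2a\,\Pi$ as measures. Therefore

$$P_0=\Pi+\frac q{2a}\sum_j(Q_j'-\Pi_j)$$

is a probability law. It has the same moments as $\bigotimes_j\mu_j$ up to total degree $k$, and

$$P_0\ge\frac1{2N}\sum_jQ_j'\ge\frac{2\alpha}J\sum_jQ_j'.$$

Use $P_0$ on $\mathcal E$ and $\bigotimes_j\mu_j$ off $\mathcal E$. The $p$-values are then uniform and $k$-wise independent, so $\tilde\lambda>0$ has probability at most $\alpha$. This proves (19).

*Step 3: large $k$.* Here the independent null law suffices, by the usual second moment argument for the cost of adaptation (compare Spokoiny [13]). The ratio $d\sigma_j/d\mu_j$ is at most the maximized binomial likelihood ratio. On $\mathcal E$ and for $|X_j|\le y$, Taylor's formula shows that the logarithm of the latter is $X_j^2/2+O(y^3n^{-\tau/2})$. Hence, for large $n$,

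$$d\sigma_j'/d\mu_j\le2e^{y^2/2}=2L/(\alpha H).$$

Under $\bigotimes_j\mu_j$, the average $\bar R=J^{-1}\sum_jd\sigma_j'/d\mu_j$ has mean 1 and variance at most $2L/(\alpha HJ)=O(\log H/(\alpha H))$. By validity and the Cauchy–Schwarz inequality, the left side of (19) equals

$$E\big[\bar R\,\mathbf 1\{\tilde\lambda>0\}\mathbf 1_{\mathcal E}\big]\le\alpha+O\big(\sqrt{\log H/H}\big)\le\tfrac14+o(1).$$

*Step 4: return to independent models.* By (19) and Step 1, some $j$ satisfies $Q_j(\tilde\lambda>0)\le\frac12+o(1)$. Under $Q_j$ the $p$-values are i.i.d. with density

$$1+\frac{\varepsilon_j}{\ell_j}\mathbf 1_{C_j}-\frac{\varepsilon_j}{1-T}\mathbf 1_{(T,1]}.$$

Its $\chi^2$ divergence from the mixture density $1-\varepsilon_j+\varepsilon_j\mathbf 1_{C_j}/\ell_j$ is $O(\varepsilon_j^2T)$, and $n\varepsilon_j^2T\le y^2T^2\to0$. The two product laws are therefore at total variation distance $o(1)$.

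The second product law is an average of independent models in which $G$ is uniform on $C_j$ and $n\lambda$ has the $\mathrm{Bin}(n,\varepsilon_j)$ distribution. As $n\varepsilon_j\to\infty$, one of these models has both $\lambda\ge(1-o(1))\varepsilon_j$ and $P(\tilde\lambda>0)\le\frac12+o(1)$. By (18), it satisfies the claim with $t=t_j$. □

PROOF OF COROLLARY 2. By Theorem 3, $k^{C/k}x_m$ is attainable, and every attainable penalty is at least $(k^{-C/k}-o(1))x_m$. Under the assumption on $\alpha$, we have $H\sim\log\log n$.

For fixed $m$, (11) gives $\Lambda_m(y)=2m\log y+O(1)$ as $y\to\infty$, which proves (a). Part (b) follows from (11) with $u=m/s^2$. The factor multiplying $\sqrt{2\log\log n}$ there exceeds 1, because $\Lambda_m(y)<y^2/2$ for $y>2\sqrt m$.

Sufficiency in (c) follows from (16). For necessity, suppose that $k\le\kappa\log\log n$ along a subsequence, with $\kappa<1$. An estimate that is valid under $k$-wise independence is then also valid under $\lfloor\kappa\log\log n\rfloor$-wise independence, and the lower bound in (b) applies along that subsequence. □
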